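\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\be}{\beta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short coupling proof of monotonicity of the speed\\
for excited random walks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pham's theorem on excited random walks in stationary,
$e_1$-exchangeable cookie environments: the law of large numbers holds for
$d\ge 6$, and for identical cookies the mean speed is monotone in the law of the
environment when $d$ is large. One construction of the walk yields both
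statements. It reduces the first to Birkhoff's theorem and the second to a count
of the steps at which two coupled walks disagree. Monotonicity is obtained for
all $d\ge 10$, and for all $d\ge 6$ if the cookies are small or nonnegative.
\end{abstract}

\section{Introduction}

\subsection{Excited random walk with random cookies (ERWRC)}

The excited random walk of Benjamini and Wilson \cite{BW03} has a bias along the
first axis each time it reaches a new site. We study the version with random
cookies considered by Pham \cite{Pha}.

Fix $1\le m\le\infty$. An environment $\be$ attaches to each $y\in\Zb^d$ a stack
$\be(y)=(\be_k(y))_{k\ge1}$ of numbers in $[-1,1]$, with $\be_k(y)=0$ for $k>m$.
The $m$-ERWRC $(Y_n)_{n\ge0}$ starts at $0$. On its $k$-th visit to $y$ it moves
to $y\pm e_1$ with probability $(1\pm\be_k(y))/2d$, and to each other neighbor
with probability $1/2d$. We write $\Qb$ for the law of $\be$, and $P$, $E$ for
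the annealed law and expectation. A \emph{line} is a set $\Zb\times\{z\}$ with
$z\in\Zb^{d-1}$. All the environments below are assumed to be
\begin{itemize}
\item \emph{stationary}: $\Qb$ is invariant under the translations of $\Zb^d$;
\item \emph{$e_1$-exchangeable}: $\be\circ\pi$ has law $\Qb$ whenever $\pi$ is a
bijection of $\Zb^d$ that maps each line onto itself.
\end{itemize}
The cookies are \emph{identical} if $\be_k(y)=\be_1(y)$ for all $y$ and all
$k\le m$. We write $\Qb\prec\Qb'$ if there is a coupling $(\be,\be')$ of the two
laws in which $\be_k(y)\le\be'_k(y)$ for all $k$ and $y$.

Write $Y_n=(X_n,Z_n)\in\Zb\times\Zb^{d-1}$. The increments $\xi_n=Z_{n+1}-Z_n$
are i.i.d.\ and independent of $\be$. They equal $0$ with probability $1/d$ and
each unit vector with probability $1/2d$. Extend $Z$ to negative times using
further independent increments, and set
\[
\D=\{n\in\Zb:\ Z_s\ne Z_t\text{ whenever }s<n\le t\},\qquad
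T=\min\{n\ge1:\ n\in\D\}.
\]
The elements of $\D$ are the \emph{cut times}. For $d\ge6$ we have
$P(0\in\D)>0$ (Lemma \ref{cut}), and we put $\hat P=P(\,\cdot\mid 0\in\D)$.

\begin{thm}\label{main}
Let $d\ge6$ and $1\le m\le\infty$, and let $\Qb,\Qb'$ be stationary and
$e_1$-exchangeable.
\begin{itemize}
\item Law of large numbers: $X_n/n$ converges $P$-a.s.\ to a random variable
$V$, and
\[
v(\Qb):=\hat E[V]=E[V]=\frac{\hat E[X_T]}{\hat E[T]} .
\]
If the stacks $\be(y)$ are i.i.d., then $V=v(\Qb)$ a.s.
\item Monotonicity: suppose that the cookies are identical under both laws, that
$\Qb\prec\Qb'$ and that $\Qb\ne\Qb'$. Then $v(\Qb)<v(\Qb')$ in each of the
following cases:
\begin{enumerate}
\item $d\ge10$;
\item $d\ge6$ and, under both laws, all cookies lie in $[-1/8,1/8]$.
\end{enumerate}
\end{itemize}
\end{thm}

This contains the main theorem of \cite{Pha} (Theorem 1.1 there), in which
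monotonicity is proved for $d\ge d_0$, and for $d\ge10$ when the cookies are
bounded by $\sigma_0$, with constants $d_0$ and $\sigma_0$ that are not
computed.

\medskip
About the law of large numbers:

The use of cut times goes back to Bolthausen, Sznitman and Zeitouni
\cite{BSZ03}. It was extended to i.i.d.\ cookies by Holmes and Sun
\cite{HoSu12}, and to exchangeable ones in \cite{Pha}. The latter paper has one
argument for exchangeable environments and a second for i.i.d.\ ones, in which
stacks are indexed by the time of their discovery. We adapt that indexing so
that it covers both cases at once.

\medskip
About the monotonicity of the speed:

The proofs of van der Hofstad and Holmes \cite{vdHH10}, Holmes \cite{Hol12} and
Holmes and Sun \cite{HoSu12}, which concern particular families of environments,
differentiate a lace expansion for the speed. The proof in \cite{Pha}
interpolates along a stationary monotone coupling, differentiates a Girsanov
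density at time $T$, and bounds $\hat E[T^3]$ uniformly in $d\ge10$. We compare
the two walks directly at a finite time. No formula for the speed is
differentiated, the coupling need not be stationary, and no tail estimate for
$T$ is needed.

\subsection{Excited random walk}

The same estimate gives more when all cookies push in one direction.

\begin{thm}\label{pos}
The monotonicity statement of Theorem \ref{main} holds for every $d\ge6$ if,
under both laws, all cookies lie in $[0,1]$. In particular, for $d\ge6$ the
speed of the excited random walk is strictly increasing in its bias on $[0,1]$.
\end{thm}

For the excited random walk ($m=1$, constant cookies) this was proved for
$d\ge9$ in \cite{vdHH10}, and for $d=8$ and small bias in \cite{vdHH10,Pha}. The
cases $d=6,7$ of Theorem \ref{pos} use one published numerical bound, which is
not needed for Theorem \ref{main}. We do not address the differentiability
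results in Theorems 1.2 and 1.3 of \cite{Pha}.

Our proof has two ingredients.
\begin{itemize}
\item By exchangeability, stacks may be handed out as the walk proceeds, in an
order that depends only on $Z$. The walk is then driven by a stationary
sequence, and it uses its past horizontal steps only to recognize the sites that
it has already visited.
\item We pass from one environment to the other one time step at a time.
Strengthening a single step can turn it from left to right, which gains $2$.
Each later disagreement loses at most $2$, and it can be traced back to that
step along overlapping loops of $Z$. A geometric series bounds the mean number
of such chains of loops.
\end{itemize}
The step-by-step replacement is Lindeberg's device. Weighing the gain at a first
disagreement against later losses is the strategy of Ben Arous, Fribergh and
Sidoravicius \cite{BFS14} for biased walks on trees. Our chains are essentially
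the laces of Brydges and Spencer \cite{BS85}, and we sum them by the usual
bubble estimate. They enter only through a union bound, so there is no expansion
to derive.

Section \ref{S2} proves Theorem \ref{main}, and Section \ref{S3} proves Theorem
\ref{pos}.

\section{Proof of Theorem \ref{main}}\label{S2}

Throughout, $d\ge6$.

\subsection{The vertical walk}

Let $G(z)=\sum_{n\ge0}P(Z_n=z)$, so that $G(z)=G(-z)$, and put
\[
g_1=G(0),\qquad g_2=\sum_zG(z)^2=\sum_{s\le0\le t}P(Z_s=Z_t).
\]

\begin{lem}\label{green}
We have $g_1\le \dfrac{d}{d-3}$ and $g_2\le\dfrac{d^2}{(d-3)(d-5)}$.
\end{lem}

\begin{proof}
Let $(R_j,\Theta_j)_{j\ge1}$ be the polar coordinates of independent standard
Gaussian vectors in the plane, and let $S_\nu=\sum_{j=1}^{\nu}(1-\cos2\Theta_j)$.
The angles $2\Theta_j$ are uniform modulo $2\pi$, so the Fourier formula for the
Green function reads
\begin{equation}\label{fourier}
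g_k=d^k\,E[S_{d-1}^{-k}],\qquad k=1,2.
\end{equation}
The variable $\chi=\sum_{j=1}^{d-1}R_j^2\sin^2\Theta_j$ is chi-square with $d-1$
degrees of freedom, and $E[\chi\mid\Theta]=S_{d-1}$ because $E[R_j^2]=2$. By
Jensen's inequality, $g_k\le d^kE[\chi^{-k}]$. Finally
$E[\chi^{-1}]=1/(d-3)$ and $E[\chi^{-2}]=1/((d-3)(d-5))$.
\end{proof}

(These bounds also follow from the known inequality
$e^{-x}I_0(x)\le(1+2x)^{-1/2}$ for the modified Bessel function.) The next fact
is classical \cite{ET60,BSZ03}. We include the standard last-intersection
argument, for which see \cite{Law91}.

\begin{lem}\label{cut}
We have $P(0\in\D)\ge1/g_2$. Almost surely, $\D$ has density $P(0\in\D)$ in both
the positive and the negative integers.
\end{lem}

\begin{proof}
The set of pairs $s\le0\le t$ with $Z_s=Z_t$ contains $(0,0)$, and it is a.s.\
finite since $g_2<\infty$. A pair in this set with $t-s$ maximal satisfies
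\[
Z_{s'}-Z_s\ne Z_{t'}-Z_t\qquad\text{for all }s'<s,\ t'\ge t.
\]
For fixed $s\le t$, the displayed event is independent of $\{Z_s=Z_t\}$ and has
probability $P(0\in\D)$. A union bound gives $1\le g_2P(0\in\D)$. The second
claim is the ergodic theorem for the i.i.d.\ sequence $\xi$.
\end{proof}

\subsection{A construction of the $m$-ERWRC}\label{constr}

Take $\be$, the two-sided walk $Z$, and i.i.d.\ variables $(U_n)_{n\in\Zb}$
uniform on $[-1,1]$, all independent. For $n\in\Zb$ set
\[
L_n=\#\{s\le n:\ Z_s=Z_n\},\qquad \ell_n=(L_n,Z_n)\in\Zb^d .
\]
By time reversal, $L_n$ is a.s.\ finite and $P(L_n=1)=1/g_1$, the probability
that $Z$ never revisits its starting point. The points $\ell_n$ are distinct.

We let a site that is first visited at time $r$ use the stack $\be(\ell_r)$.
Precisely, put $X_0=0$ and $Y_n=(X_n,Z_n)$. Given $Y_0,\dots,Y_n$, let $r_n$ be
the least element of the set $\{j\in[0,n]:Y_j=Y_n\}$ and let $k_n$ be its
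cardinality. Define $X_{n+1}=X_n+\E_n$, where
\begin{equation}\label{rule}
\E_n=\begin{cases}
0&\text{if }\xi_n\ne0,\\
+1&\text{if }\xi_n=0\text{ and }U_n\le\be_{k_n}(\ell_{r_n}),\\
-1&\text{if }\xi_n=0\text{ and }U_n>\be_{k_n}(\ell_{r_n}).
\end{cases}
\end{equation}

\begin{lem}\label{law}
The pair $((X_n)_{n\ge0},(Z_n)_{n\in\Zb})$ has the same law as for the annealed
$m$-ERWRC.
\end{lem}

\begin{proof}
Condition on $Z$, and fix a nearest-neighbor path $y_j=(x_j,Z_j)$, $0\le j\le n$,
with $y_0=0$. This determines $r_j$, $k_j$ and $\ell_j$ for $j\le n$. Given also
$\be$, the $m$-ERWRC follows this path with probability
\[
\Pi(\be)=\prod_{0\le j<n:\ \xi_j=0}\frac{1+(x_{j+1}-x_j)\,\be_{k_j}(y_j)}2 .
\]
For the walk \eqref{rule}, the probability is the same product with $\ell_{r_j}$
in place of $y_j$. The map $y_j\mapsto\ell_{r_j}$ is well defined and injective
on the finite set $\{y_0,\dots,y_n\}$, and it keeps every point on its line. It
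therefore extends to a bijection $\pi$ of $\Zb^d$ that preserves each line and
does not depend on $\be$. The two probabilities are $\Pi(\be)$ and
$\Pi(\be\circ\pi)$, and they have the same $\Qb$-mean by exchangeability.
\end{proof}

Theorem \ref{main} concerns only the law of this pair, so we work with
\eqref{rule} from now on.

\subsection{Existence of the speed}

Let $\omega_n=(\xi_n,U_n,\be(\ell_n))$ for $n\in\Zb$, and let $\theta$ be the
shift acting on $\omega$. Replacing $(\xi,U,\be)$ by
$(\xi_{\cdot+1},U_{\cdot+1},\be(\cdot+(0,Z_1)))$ preserves its law and turns
$\omega$ into $\theta\omega$. Hence $\omega$ is stationary. If the stacks are
i.i.d., then so is $\omega$, because the points $\ell_n$ are distinct and
determined by $\xi$.

The step $\E_n$ is a function of $\omega_0,\dots,\omega_n$. From a cut time $c$
onwards the walk visits no site that it saw before $c$, so induction on $n$ in
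\eqref{rule} gives
\begin{equation}\label{restart}
\E_n=\E_{n-c}\circ\theta^c\qquad\text{whenever }c\in\D\text{ and }0\le c\le n .
\end{equation}
Let $T_0$ be the last cut time in $(-\infty,0]$, and define
\[
F=\sum_{k\ge0}1_{\{T_0=-k\}}\,\E_k\circ\theta^{-k}
 =\sum_{k\ge0}\big(1_{\{0\in\D,\,T>k\}}\,\E_k\big)\circ\theta^{-k}.
\]
Thus $F$ is the step taken at time $0$ by a walk started at time $T_0$, and
$|F|\le1$. By \eqref{restart}, $\E_n=F\circ\theta^n$ for all $n\ge T$. Birkhoff's
theorem now shows that $X_n/n$ converges a.s.\ to a $\theta$-invariant variable
$V$ with $E[V]=E[F]$, and that $V$ is constant when $\omega$ is i.i.d.

It remains to identify the mean. By stationarity,
\[
1=\sum_{k\ge0}P(T_0=-k)=\sum_{k\ge0}P(0\in\D,\,T>k)=E[T\,1_{\{0\in\D\}}],
\]
and in the same way $E[F]=E[X_T1_{\{0\in\D\}}]$. Hence
$E[V]=\hat E[X_T]/\hat E[T]$. Since $V$ is invariant and bounded, Lemma
\ref{cut} gives
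\[
E[V1_{\{0\in\D\}}]=E\Big[V\,\frac1n\sum_{j=0}^{n-1}1_{\{j\in\D\}}\Big]
\longrightarrow E[V]\,P(0\in\D).
\]
So $\hat E[V]=E[V]$, and the law of large numbers is proved. By bounded
convergence we also have $E[X_n]/n\to v(\Qb)$.

\subsection{Monotonicity of the speed}

\begin{prop}\label{quant}
Let $\Qb\prec\Qb'$ be laws with identical cookies, all lying in an interval
$J\subset[-1,1]$ that contains $0$. Let $\delta$ be the mean of $\be_1(0)$ under
$\Qb'$ minus its mean under $\Qb$. If $a:=|J|\,g_2/(2d)<1$, then
\[
v(\Qb')-v(\Qb)\ \ge\ \frac{\delta}{d}\Big(\frac1{g_1}-\frac54\,\frac a{1-a}\Big).
\]
\end{prop}

The proof takes up the rest of this section. Take any monotone coupling
$(\be,\be')$, independent of $(Z,U)$. For $i\ge0$, let $Y^i=(X^i,Z)$ be the walk
that follows \eqref{rule} with $\be'$ at times $n<i$ and with $\be$ at times
$n\ge i$, and denote its horizontal steps by $\E^i_n$. Up to time $n$, the walk
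$Y^0$ is the walk in $\be$ and $Y^n$ is the walk in $\be'$. We compare $Y^i$ with
$Y^{i+1}$.

\subsubsection{The effect of changing one step}

The walks $Y^i$ and $Y^{i+1}$ agree up to time $i$, so they share $r_i$ and
$k_i$. Put $b_i=\be_{k_i}(\ell_{r_i})$ and $b'_i=\be'_{k_i}(\ell_{r_i})$. On the
event
\[
A_i=\{\xi_i=0,\ b_i<U_i\le b_i'\}
\]
we have $\E_i^{i+1}-\E_i^i=2$, and off this event $\E_i^{i+1}=\E_i^i$.

Call a time $t$ \emph{marked} if $\xi_t=0$ and $U_t\in J$. This has probability
$\varepsilon=|J|/(2d)$. A \emph{chain} of length $p\ge1$ from $i$ is a sequence
of integers
\[
s_1\le t_0<s_2\le t_1<\dots<s_p\le t_{p-1}<t_p,\qquad t_0=i,
\]
such that $L_{s_1}=1$ and, for $1\le l\le p$, the time $t_l$ is marked and
$Z_{s_l}=Z_{t_l}$. Let $N_i$ be the number of chains from $i$, of all lengths. It
depends only on $Z$ and $(U_t)_{t>i}$.

\begin{lem}\label{path}
For $n>i$ we have $X^{i+1}_n-X^i_n\ge2(1-N_i)$ on $A_i$, and $X^{i+1}_n=X^i_n$
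off $A_i$.
\end{lem}

\begin{proof}
Let $B=\{t\ge0:\E_t^{i+1}\ne\E_t^i\}\subset[i,\infty)$, and let $\alpha(t)$ be
the least $s\in\Zb$ with $Z_s=Z_t$. Suppose that $t\in B$ and $t>i$. At time $t$
both walks use $\be$. Their biases lie in $J$ and $U_t$ lies between them, so $t$
is marked. Since the biases differ, the set of $j\in[0,t]$ with $Y_j=Y_t$ is not
the same for the two walks. But $Y_j=Y_t$ means that $Z_j=Z_t$ and
$\E_j+\dots+\E_{t-1}=0$. Therefore $B$ meets $[\alpha(t),t)$. Call the least
element of $B\cap[\alpha(t),t)$ the \emph{parent} of $t$.

Taking parents repeatedly, starting from $t$, can stop only at $i$. In particular
$B$ is empty off $A_i$. On $A_i$ we obtain elements $i=t_0<t_1<\dots<t_p=t$ of
$B$, each the parent of the next. Put $s_l=\alpha(t_l)$. Then $s_l\le t_{l-1}$,
and for $l\ge2$ the minimality of the parent $t_{l-1}$ forces $t_{l-2}<s_l$. This
is a chain from $i$ that ends at $t$. So $B$ has at most $N_i$ elements other
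than $i$, and each of them contributes at least $-2$ to $X^{i+1}_n-X^i_n$.
\end{proof}

\subsubsection{Counting chains}

\begin{lem}\label{count}
For every $i$, $\ E[L_iN_i\mid\xi_i=0]\le\dfrac54\,\dfrac a{1-a}$.
\end{lem}

\begin{proof}
By stationarity we may take $i=0$. Fix the length $p$ and put $s_{p+1}=t_p$. The
steps $\xi_{t_0},\dots,\xi_{t_p}$ of a chain vanish. The other steps of $Z$
between times $s_1$ and $t_p$ form $2p$ disjoint pieces: for $1\le l\le p$, one
runs from time $s_l$ to time $t_{l-1}$, and one from time $t_{l-1}+1$ to time
$s_{l+1}$. Their lengths range freely over the nonnegative integers. Write
$u_l=Z_{s_l}-Z_{t_{l-1}}$, so that $u_{p+1}=0$. The condition $Z_{s_l}=Z_{t_l}$
says that the piece from $t_{l-1}+1$ to $s_{l+1}$ has displacement $u_l+u_{l+1}$.

Now sum over the lengths, using independence. Each of $t_1,\dots,t_p$ gives a
factor $\varepsilon$, and each piece after time $0$ gives a factor $G$. The
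variables $L_0$, $L_{s_1}$ and $u_1$ depend only on the steps before time $0$,
which give the factor
\[
H(u_1)=\sum_{s\le0}E\big[L_0;\ L_s=1,\ Z_s=u_1\big]
      =E\big[L_0;\ Z_s=u_1\text{ for some }s\le0\big].
\]
Hence the chains of length $p$ contribute exactly
\begin{equation}\label{diagram}
\varepsilon^p\sum_{u_1,\dots,u_p}H(u_1)\,G(u_1+u_2)\prod_{l=2}^pG(u_l)\,G(u_l+u_{l+1}).
\end{equation}

We claim that $H\le\frac54G$. By time reversal, $H(u)$ is the mean number of
visits of $(Z_n)_{n\ge0}$ to $0$, counted on the event that the hitting time
$\tau$ of $u$ is finite. Let $h=P(\tau<\infty)=G(u)/g_1$. The number of visits to
$0$ from time $\tau$ on has mean $hG(u)=h^2g_1$. So the number before $\tau$ has
mean $(1-h^2)g_1$, and by the Markov property each of these visits is followed by
a visit to $u$ with probability $h$. Thus
\[
H(u)=h^2g_1+h(1-h^2)g_1=(1+h-h^2)\,G(u)\le\tfrac54G(u).
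\]

By Cauchy--Schwarz, $\sum_uG(u)G(u+w)\le g_2$ for every $w$. Summing over
$u_1,u_2,\dots,u_p$ in this order bounds \eqref{diagram} by
$\frac54(\varepsilon g_2)^p=\frac54a^p$. It remains to sum over $p\ge1$.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{quant}]
The variable $U_i$ is independent of $(\xi_i,b_i,b_i',N_i)$. Integrating it out
in Lemma \ref{path} gives, for $n>i$,
\[
E[X_n^{i+1}-X_n^i]\ \ge\ E[b_i'-b_i;\ \xi_i=0]-E[(b_i'-b_i)N_i;\ \xi_i=0].
\]
Let $\Delta(y)=\be_1'(y)-\be_1(y)\ge0$. This field is independent of $(Z,U)$, and
$E[\Delta(y)]=\delta$ for every $y$ because each marginal is stationary. The
cookies being identical, $b'_i-b_i=\Delta(\ell_{r_i})1_{\{k_i\le m\}}$. The point
$\ell_{r_i}$ is one of $(1,Z_i),\dots,(L_i,Z_i)$, and $k_i=1$ when $L_i=1$. Hence
\[
1_{\{L_i=1\}}\,\Delta(1,Z_i)\ \le\ b_i'-b_i\ \le\ \sum_{x=1}^{L_i}\Delta(x,Z_i).
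\]
Given $(Z,U)$, the two outer terms have means $\delta1_{\{L_i=1\}}$ and
$\delta L_i$. Since $L_i$ is independent of $\xi_i$, Lemma \ref{count} yields
\[
E[X_n^{i+1}-X_n^i]\ \ge\ \frac\delta d\Big(P(L_i=1)-E[L_iN_i\mid\xi_i=0]\Big)
\ \ge\ \frac{\delta}{d}\Big(\frac1{g_1}-\frac54\,\frac a{1-a}\Big).
\]
Sum over $0\le i<n$ and divide by $n$. The left side becomes
$E[X_n^n]/n-E[X_n^0]/n$, which tends to $v(\Qb')-v(\Qb)$.
\end{proof}

If $\Qb\ne\Qb'$ then $\delta>0$, since $\delta=0$ forces $\be=\be'$ a.s. So
Proposition \ref{quant} gives $v(\Qb)<v(\Qb')$ as soon as
\begin{equation}\label{crit}
a\big(1+\tfrac54g_1\big)<1 .
\end{equation}
By Lemma \ref{green}, the left side is at most $\frac12|J|\,\kappa_d$, where
\[
\kappa_d=\frac{d}{(d-3)(d-5)}\Big(1+\frac{5d}{4(d-3)}\Big)
\]
is decreasing in $d\ge6$. For case 1 take $J=[-1,1]$ and note that
$\kappa_{10}=39/49$. For case 2 take $J=[-1/8,1/8]$ and note that $\kappa_6=7$.
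This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{pos}}\label{S3}

We check \eqref{crit} with $J=[0,1]$. For $d\ge8$ it follows from
$\kappa_8/2=4/5$.

For $d=6,7$ we use the following bound from the rigorous numerical estimates of
Hara and Slade \cite{HS92}, which is also used in \cite{Hol12} (Section 3 of the
arXiv version). The Green function $G_5$ of simple random walk on $\Zb^5$
satisfies $\sum_xG_5(x)^2<25/12$. This sum equals $25\,E[S_5^{-2}]$, and
$S_{d-1}\ge S_5$. So \eqref{fourier} gives $g_2<d^2/12$, that is, $a<d/24$. With
$g_1\le d/(d-3)$, the left side of \eqref{crit} is less than $7/8$ for $d=6$ and
less than $119/128$ for $d=7$. \qed

\end{document}
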